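\documentclass[a4paper,11pt]{article}

\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}

\title{Preference aggregation with transitivity:
The core without majority dissatisfaction for weak and linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\aT}{\mathfrak{a}_T}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\seqs}[2]{{}^{#1}#2}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\maketitle

\begin{abstract}
Kumabe and Mihara proved that the core without majority dissatisfaction
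is nonempty for all measurable profiles of asymmetric preferences with maximal elements
exactly when the agenda has fewer alternatives than the kappa number of the game.
We determine when this criterion remains exact for rational players.
For transitive preferences it always does.
For weak orders, and for linear orders, it is exact for all games on an agenda of size~$\theta$
if and only if $\theta$ is finite, or $\theta^{<\theta}=\theta$,
or $\theta=\aleph_1$ and the Baire space can be partitioned into $\aleph_1$ compact sets.
So the criterion holds for countable agendas, fails for agendas of size $\aleph_\omega$,
and is independent of the usual axioms of set theory for the unit interval.
If the kappa number $\kappa$ is infinite, the threshold for weak and linear orders lies between
$\kappa$ and $\kappa^{<\kappa}$.
The upper bound is attained for every strong limit~$\kappa$,
and for every infinite $\kappa$ under the generalized continuum hypothesis.

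\emph{Journal of Economic Literature} Classifications: C71, D71, C02.
\end{abstract}

\section{Introduction}

\subsection{Preference aggregation for preferences with maximal elements}

How many alternatives can a group consider while being sure that one of them will survive a vote?
For the core of a simple game and acyclic preferences, \citet{nakamura79} answered this question
with the \emph{Nakamura number}, the least number of winning coalitions that have no common member.\footnote{%
\citet{kumabe-m08} extend the theorem to arbitrary algebras of coalitions.
\citet{freixas-k19} survey bounds on the Nakamura number of finite games.}
\citet{kumabe-m11} showed that the same number gives the answer, on finite and infinite agendas alike,
if one assumes only that every player has a maximal alternative.
They also showed that it gives the answer for a smaller solution,
the \emph{core without majority dissatisfaction}.
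This solution rejects an alternative when each member of some winning coalition can name a better one.

Their most general result allows \emph{winning sets} that are not coalitions.
The extension is a natural one.
The players who prefer a given $y$ to~$x$ form a coalition,
but the players who prefer something to~$x$ form only a union of coalitions.
In this framework the Nakamura number gives way to the \emph{kappa number}~$\kappa(\W)$:
the core without majority dissatisfaction is nonempty for all profiles for an agenda~$B$
if and only if $\#B<\kappa(\W)$.
We call this equivalence the \emph{kappa criterion}.

\subsection{Preference aggregation for weak and linear orders}

The necessity of the inequality $\#B<\kappa(\W)$ is shown by constructing a profile at which everything is rejected.
Such a result is stronger when the players in the profile are more rational.
The standard of rationality in social choice, following \citet{arrow63}, is a weak order.
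For simple games, \citet[Proposition~1]{kumabe-m11} meet this standard, and even use linear orders.
For collections of winning sets, the preferences they construct are acyclic, but need not be transitive.
We know of no later work that closes this gap.

The difficulty comes from the requirement that the players who prefer one alternative to another form a coalition.
The kappa number concerns \emph{covers} of the set of players by intersections of coalitions.
Linear orders \emph{partition} the players according to their best alternatives.
It is known in topology that partitions can require more pieces than covers \citep{miller80,brian21},
and one invariant from that literature enters our answer.
It is the least size $\aT$ of a partition of the Baire space into compact sets.
Transitivity imposes a further constraint, on triples of alternatives,
which we exploit from $\aleph_2$ on.

\subsection{Overview of the results}

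We first show that the kappa criterion holds for transitive preferences on every agenda
(Proposition~\ref{transitive}).
We also record the exact condition for the ordinary core (Proposition~\ref{core}),
for which the kappa number gives only a sufficient one.

\emph{The first main result}, Theorem~\ref{main}, settles the question for weak and linear orders.
On an agenda of size~$\theta$, the kappa criterion holds on either domain for all games
if and only if
\[
\text{$\theta$ is finite,}\qquad\text{or}\qquad \theta^{<\theta}=\theta,
\qquad\text{or}\qquad \theta=\aleph_1=\aT.
\]
The theorem covers all agendas and uses no assumption beyond the usual axioms of set theory (ZFC).
For every finite or countable agenda, it strengthens the theorem of Kumabe and Mihara to linear orders.
For an agenda of singular size, such as $\aleph_\omega$, it shows that this strengthening is false.
For an agenda of the size of the continuum, it shows that ZFC does not decide the matter.

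\emph{The second main result}, Theorem~\ref{bound}, measures the failure.
If a game has infinite kappa number~$\kappa$, then $\kappa^{<\kappa}$ alternatives are enough for
a profile of linear orders at which everything is rejected.
This many can be necessary for every strong limit cardinal~$\kappa$,
and for every infinite $\kappa$ if the generalized continuum hypothesis (GCH) holds.

\section{Preliminaries}

\subsection{Some facts about cardinal numbers and compact sets}

We work in ZFC.  The facts about cardinals that we use can be found in \citet{jech03}.
We write $\#Y$ for the cardinal number of~$Y$ and put $\cont=2^{\aleph_0}$.
For an infinite cardinal~$\kappa$, let $\kappa^{<\kappa}=\sup_{\mu<\kappa}\kappa^\mu$,
and let $\kappa^{+\omega}$ be the supremum of $\kappa,\kappa^+,\kappa^{++},\ldots$.
Thus $\aleph_0^{<\aleph_0}=\aleph_0$ and $\aleph_1^{<\aleph_1}=\cont$.
K\"onig's inequality $\kappa^{\cf\kappa}>\kappa$ gives $\kappa^{<\kappa}>\kappa$ for singular~$\kappa$.
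Under GCH, $\kappa^{<\kappa}=\kappa$ for regular~$\kappa$.

Hausdorff's formula implies that $\lambda^\mu=\lambda\cdot\kappa^\mu$ whenever
$\kappa\le\lambda<\kappa^{+\omega}$ and $\mu$ is infinite.
An infinite cardinal $\kappa$ is a \emph{strong limit} if $2^\mu<\kappa$ for all $\mu<\kappa$.
In that case $\kappa^\mu=\kappa$ for $0<\mu<\cf\kappa$, and $\kappa^{\cf\kappa}=2^\kappa$.
We use Fodor's lemma in the following form:
if $F_\alpha$ is a finite subset of $\omega_1$ for each $\alpha<\omega_1$,
then $F_\alpha\cap\alpha$ is the same set for uncountably many~$\alpha$.

The set of sequences of length $\alpha$ with values in $\kappa$ is denoted by $\seqs{\alpha}{\kappa}$,
and the set of shorter sequences by $\seqs{<\alpha}{\kappa}$.
For countable~$\alpha$, we give $\seqs{\alpha}{\kappa}$ the product topology, with $\kappa$ discrete.
Call a space \textbf{$\theta$-partitionable} if it is a disjoint union of at most $\theta$ compact sets.
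A closed subspace of such a space is again $\theta$-partitionable.
The cardinal $\aT$ is the least $\theta$ for which the Baire space $\seqs{\omega}{\omega}$ is $\theta$-partitionable.
It satisfies $\aleph_1\le\aT\le\cont$.\footnote{%
Each of $\aleph_1=\aT<\cont$ and $\aleph_1<\aT$ is consistent with ZFC \citep{miller80}.
See \citet{fischer-s23} for further results and references.}

The next two lemmas are proved in the Appendix.
Lemma~\ref{polish}(ii) uses the known decomposition of $\seqs{\omega}{\omega_1}$ into $\aleph_1$ Polish spaces
\citep{brian-m15,brian21}.

\begin{lemma}\label{polish}
\textup{(i)}~Every zero-dimensional Polish space is $\aT$-partitionable.\\
\textup{(ii)}~For every countable ordinal $\alpha$, the space $\seqs{\alpha}{\omega_1}$ is $\aT$-partitionable.
\end{lemma}

\begin{lemma}\label{refine}
Let $\kappa$ be infinite and suppose that $\seqs{\omega}{\kappa}$ is $\kappa$-partitionable.
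Let $\alpha$ be a countable ordinal.
For each $\beta<\alpha$, let $\C_\beta$ be a family of at most $\kappa$ pairwise disjoint compact subsets of
the Cantor space $\seqs{\omega}{2}$.
Then
\[
Y=\{r\in\seqs{\omega}{2}: r\in\textstyle\bigcup\C_\beta\text{ for all }\beta<\alpha\}
\]
has a partition into at most $\kappa$ compact sets, each of which meets only finitely many members of each~$\C_\beta$.
\end{lemma}

\subsection{Framework}

We use the extended framework of \citet[Section~4.2]{kumabe-m11}, writing $\W$ for their~$\W'$.
A \textbf{game} consists of a nonempty set $N$ of players,
a Boolean algebra $\B$ of subsets of~$N$, called \textbf{coalitions},
and a nonempty collection $\W$ of nonempty subsets of~$N$, called \textbf{winning sets}.
We denote the game by~$\W$.  It is \textbf{simple} if $\W\subseteq\B$.

An \textbf{agenda} is a nonempty subset $B$ of the set $X$ of alternatives.
A \textbf{preference} is an asymmetric relation $\succ$ on~$X$.
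It is a \textbf{weak order} if $\not\succ$ is transitive,
and a \textbf{linear order} if $\succ$ is transitive and compares any two distinct alternatives.
We write $\max_B\succ$ for the set of $x\in B$ such that no $y\in B$ satisfies $y\succ x$.
A list $\p=(\succ_i)_{i\in N}$ of preferences is \textbf{measurable} if $\{i:x\succ_i y\}\in\B$ for all $x$ and~$y$.
It is a \textbf{profile for~$B$} if it is measurable and $\max_B\succ_i$ is nonempty for every~$i$.
The \textbf{core} and the \textbf{core without majority dissatisfaction} are
\begin{align*}
C(\W,B,\p)&=\{x\in B:\text{for no $y\in B$ does $\{i:y\succ_i x\}$ include a winning set}\},\\
C^+(\W,B,\p)&=\{x\in B:\text{$\{i:x\notin\max\nolimits_B\succ_i\}$ includes no winning set}\}.
\end{align*}
Clearly $C^+\subseteq C$.

The \textbf{Nakamura number} $\nu(\W)$ of a simple game is the least size of a subcollection of $\W$
with empty intersection.
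Here and below, the least element of an empty class of cardinals is $+\infty$, which exceeds every cardinal.

\begin{definition}\label{kappa}
The \textbf{kappa number} $\kappa(\W)$ is the least cardinal $\kappa$ for which there are coalitions
$L_\beta^\xi$ ($\beta,\xi<\kappa$) such that
\begin{equation}\label{array}
\text{each $L_\beta:=\bigcup_{\xi<\kappa}L_\beta^\xi$ includes a winning set,}
\quad\text{and}\quad \bigcap_{\beta<\kappa}L_\beta=\emptyset.
\end{equation}
\end{definition}

\begin{remark}
This is Definition~2 of \citet{kumabe-m11}, read so that a winning set may be listed several times with different covers.
Their proof of Theorem~3 uses it in this way, and the theorem needs this reading.\footnote{%
Let $N=\omega\cup\{*\}$, let $\B$ consist of the finite subsets of $\omega$ and their complements in~$N$,
and let $\W=\{\omega,\{*\}\}$.
Every coalition containing $*$ meets~$\omega$, so one cover per winning set would give the value $+\infty$.
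Now let $B=N$.  For $n\in\omega$, let $n\succ_i *$ if $i=n$ and $*\succ_i n$ otherwise, with no other comparisons.
The only maximal alternative of player $i$ is~$i$, so $C^+$ is empty.}
Repetitions make no difference if $\W$ is closed under supersets,
and closing $\W$ under supersets changes neither $C$ nor~$C^+$.
\end{remark}

\subsection{The theorems of Kumabe and Mihara}

Part~(a) below combines Theorem~2 and Proposition~1 of their paper.  Part~(b) is their Theorem~3.

\begin{theorem}[\citealp{kumabe-m11}]\label{km}
Let $\W$ be a game and $B$ an agenda.\\
\textup{(a)}~Suppose that $\W$ is simple.  Then each of $C(\W,B,\p)$ and $C^+(\W,B,\p)$ is nonempty
for all profiles $\p$ for~$B$ if and only if $\#B<\nu(\W)$.
The same holds if $\p$ is restricted to profiles of linear orders.\\
\textup{(b)}~In general, $C^+(\W,B,\p)$ is nonempty for all profiles $\p$ for~$B$ if and only if $\#B<\kappa(\W)$.
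This inequality is sufficient, but not necessary, for $C(\W,B,\p)$ to be nonempty for all such~$\p$.
\end{theorem}

\section{The two cores for transitive preferences}

The ordinary core presents no difficulty, since it reduces to the core of a simple game.
Let $\overline{\W}$ be the collection of coalitions that include a winning set.
It contains $N$ but not~$\emptyset$, so it is a simple game.

\begin{prop}\label{core}
For every game $\W$ and agenda $B$, the following are equivalent:\\
\textup{(i)}~$\#B<\nu(\overline{\W})$;\\
\textup{(ii)}~$C(\W,B,\p)\ne\emptyset$ for all profiles $\p$ for~$B$;\\
\textup{(iii)}~$C(\W,B,\p)\ne\emptyset$ for all profiles $\p$ of linear orders for~$B$.
\end{prop}

\begin{proof}
The coalition $\{i:y\succ_i x\}$ includes a member of $\W$ if and only if it includes a member of~$\overline{\W}$.
Hence $C(\W,B,\p)=C(\overline{\W},B,\p)$, and Theorem~\ref{km}(a) applies.
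\end{proof}

We turn to $C^+$.  The following lemma lets us construct profiles on any convenient set of alternatives.

\begin{lemma}\label{pad}
Let $\#B_0\le\#B$.
Suppose that $C^+$ is empty at some profile for $B_0$ of transitive preferences (respectively, linear orders) on~$B_0$.
Then $C^+$ is empty at some profile for $B$ of transitive preferences (respectively, linear orders).
\end{lemma}

\begin{proof}
Identify $B_0$ with a subset of~$B$.
Let every player rank $X\setminus B_0$ below all of~$B_0$, in one fixed linear order.
This preserves measurability, transitivity, linearity, and each player's set of maximal elements.
The added alternatives are maximal for nobody, so they are not in~$C^+$.
\end{proof}

\begin{prop}\label{transitive}
For every game $\W$ and agenda $B$, the following are equivalent:\\
\textup{(i)}~$\#B<\kappa(\W)$;\\
\textup{(ii)}~$C^+(\W,B,\p)\ne\emptyset$ for all profiles $\p$ for~$B$;\\
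\textup{(iii)}~$C^+(\W,B,\p)\ne\emptyset$ for all profiles $\p$ of transitive preferences for~$B$.
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii).  We recall the argument of Kumabe and Mihara.
If $C^+$ is empty, then the coalitions $L_x^y=\{i:y\succ_i x\}$, for $x,y\in B$, satisfy~\eqref{array}.
So $\kappa(\W)\le\#B$.

(ii)$\Rightarrow$(iii).  Obvious.

(iii)$\Rightarrow$(i).  Suppose that $\kappa:=\kappa(\W)\le\#B$, and take coalitions as in~\eqref{array}.
By Lemma~\ref{pad}, it suffices to make $C^+$ empty on a set of $\kappa$ alternatives.

\emph{Case}: $\kappa$ is finite.
Then each $L_\beta$ is a coalition.  Take alternatives $x_\beta$ ($\beta<\kappa$).
Player $i$ ranks the $x_\beta$ with $i\notin L_\beta$ above the others,
and within each of the two classes she prefers smaller indices.
These linear orders form a measurable profile, and the upper class is never empty.
So no member of $L_\beta$ ranks $x_\beta$ first, and $C^+$ is empty.

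\emph{Case}: $\kappa$ is infinite.
Take alternatives $x_\beta$ and $y_{\xi,n}$, where $\beta,\xi<\kappa$ and $n<\omega$.
Let player $i$ make exactly the following comparisons:
\[
y_{\xi,m}\succ_i y_{\xi,n}\quad\text{if $m>n$},
\qquad\qquad
y_{\xi,n}\succ_i x_\beta\quad\text{if $i\in L_\beta^\xi$}.
\]
These preferences are transitive, and the profile is measurable.
The maximal elements for $i$ are the $x_\beta$ with $i\notin L_\beta$.
By~\eqref{array}, she has at least one, and $C^+$ is empty.
\end{proof}

\section{Weak and linear orders with maximal alternatives}

\subsection{The results}

\begin{definition}
The \textbf{linear threshold} $\lambda(\W)$ is the least size of a set $B$ such that
$C^+(\W,B,\p)=\emptyset$ for some profile $\p$ for $B$ of linear orders on~$B$.
\end{definition}

\begin{lemma}\label{weak}
For every game $\W$ and agenda $B$, the following are equivalent:\\
\textup{(i)}~$\#B<\lambda(\W)$;\\
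\textup{(ii)}~$C^+(\W,B,\p)\ne\emptyset$ for all profiles $\p$ of weak orders for~$B$;\\
\textup{(iii)}~$C^+(\W,B,\p)\ne\emptyset$ for all profiles $\p$ of linear orders for~$B$.\\
Moreover, $\kappa(\W)\le\lambda(\W)$, with equality if $\kappa(\W)$ is finite or $+\infty$.
\end{lemma}

\begin{proof}
Lemma~\ref{pad} gives (i)$\Leftrightarrow$(iii), and (ii)$\Rightarrow$(iii) is obvious.
Given a profile of weak orders for~$B$, fix a well-ordering of~$X$ and break every tie in favor of the earlier alternative.
The result is a measurable profile of linear orders.
Each player's best element of $B$ is the earliest of her former maximal elements.
So $C^+$ can only shrink, which gives (iii)$\Rightarrow$(ii).
The last assertion follows from Proposition~\ref{transitive} and the finite case of its proof.
\end{proof}

\begin{theorem}\label{main}
Let $B$ be an agenda and $\theta=\#B$.  The following are equivalent:\\
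\textup{(i)}~for every game $\W$, we have $\#B<\kappa(\W)$ if and only if $C^+(\W,B,\p)\ne\emptyset$
for all profiles $\p$ of weak orders for~$B$;\\
\textup{(ii)}~for every game $\W$, we have $\#B<\kappa(\W)$ if and only if $C^+(\W,B,\p)\ne\emptyset$
for all profiles $\p$ of linear orders for~$B$;\\
\textup{(iii)}~$\theta$ is finite, or $\theta^{<\theta}=\theta$, or $\theta=\aleph_1=\aT$.
\end{theorem}

\begin{cor}\label{cases}
Statements \textup{(i)} and \textup{(ii)} of Theorem~\ref{main} are true if $B$ is finite or countable,
and false if $\#B$ is singular.
Under GCH, they are true for an infinite $B$ exactly when $\#B$ is regular.
For $B=[0,1]$, they are independent of ZFC.
\end{cor}

\begin{theorem}\label{bound}
Let $\kappa$ be an infinite cardinal.  Every game with $\kappa(\W)=\kappa$ satisfies
\[
\kappa\le\lambda(\W)\le\kappa^{<\kappa}.
\]
Some game with $\kappa(\W)=\kappa$ has $\lambda(\W)=\kappa^{<\kappa}$ in each of the following cases:\\
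\textup{(a)}~$\kappa$ is a strong limit;\\
\textup{(b)}~$\kappa\ge\aleph_2$, $\cont\le\kappa^+$, and $\kappa^{<\kappa}<\kappa^{+\omega}$;\\
\textup{(c)}~$\kappa=\aleph_1$ and $\aT=\cont$.\\
Under GCH these cases cover all infinite cardinals.
\end{theorem}

Section~\ref{sec:upper} gives upper bounds on $\lambda(\W)$ and Section~\ref{sec:lower} gives lower bounds.
Section~\ref{sec:proofs} combines them.

\subsection{Upper bounds for the linear threshold}\label{sec:upper}

In this section, $\kappa=\kappa(\W)$ is an infinite cardinal and the coalitions $L_\beta^\xi$ satisfy~\eqref{array}.
For each player~$i$, let $\alpha(i)$ be the least $\alpha$ with $i\notin L_\alpha$.
Define a sequence $f_i$ of length $\alpha(i)$ by
\[
f_i(\beta)=\min\{\xi:i\in L_\beta^\xi\}\qquad(\beta<\alpha(i)).
\]

The first construction makes these sequences the alternatives.
In each coordinate it uses a preferred class and a less-preferred class,
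as in the proof of \citet[Proposition~1]{kumabe-m11}.

\begin{prop}\label{lex}
$\lambda(\W)\le\kappa^{<\kappa}$.
\end{prop}

\begin{proof}
Let $B=\seqs{<\kappa}{\kappa}$, a set of size $\kappa^{<\kappa}$.
Extend each $f\in B$ to length $\kappa$ by filling the remaining positions with a new symbol~$*$.
For each $i$ and $\beta<\kappa$, order $\kappa\cup\{*\}$ as follows, from best to worst:
first the $\xi$ with $i\in L_\beta^\xi$, then~$*$, and then the $\xi$ with $i\notin L_\beta^\xi$.
Within each of the two classes, smaller ordinals are better.
Player $i$ compares distinct $f,g\in B$ by applying this order at the first position $\beta$ where they differ.

This is a lexicographic product of linear orders, so it is a linear order.
The position $\beta$ does not depend on~$i$, and the comparison depends only on her membership in at most two coalitions.
So the profile is measurable.

We claim that $i$ ranks $f_i$ first.
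Any other $g\in B$ first differs from $f_i$ at a position $\beta\le\alpha(i)$.
If $\beta<\alpha(i)$, then $f_i(\beta)$ is her best symbol at~$\beta$ by definition.
If $\beta=\alpha(i)$, then $f_i(\beta)=*$ is her best symbol because $i\notin L_\beta$.
This proves the claim.
It follows that an alternative of length $\alpha$ is maximal for no member of~$L_\alpha$.
Hence $C^+$ is empty.
\end{proof}

For $\kappa=\aleph_1$, this profile has $\cont$ alternatives.
We may be able to use fewer by merging compact sets of sequences.
Say that two sets $P,P'\subseteq N$ are \textbf{separated} if some coalition includes $P$ and is disjoint from~$P'$.

\begin{lemma}\label{insert}
Let $\#B\le\aleph_1$, and let $P_x$ ($x\in B$) be pairwise separated sets with union~$N$.
Then there is a measurable profile of linear orders on $B$ in which every $i\in P_x$ ranks $x$ first.
\end{lemma}

\begin{proof}
Well-order $B$ in type at most $\omega_1$.
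We insert the alternatives into the players' orders one at a time, taking unions at limit stages.
We maintain measurability and the following property:
if $y$ has been inserted and $i\in P_y$, then $i$ prefers $y$ to every other inserted alternative.

To insert $x$, list the earlier alternatives in a finite or infinite sequence $y_0,y_1,\ldots$ without repetition.
Choose coalitions $S_n\supseteq P_x$ with $S_n\cap P_{y_n}=\emptyset$.
Player $i$ compares $x$ with $y_n$ by recursion on~$n$:
\begin{itemize}
\item[(a)] if $x\succ_i y_m\succ_i y_n$ for some $m<n$, then $x\succ_i y_n$;
\item[(b)] if $y_n\succ_i y_m\succ_i x$ for some $m<n$, then $y_n\succ_i x$;
\item[(c)] otherwise, $x\succ_i y_n$ if $i\in S_n$, and $y_n\succ_i x$ if $i\notin S_n$.
\end{itemize}
If (a) held with $m$ and (b) with~$m'$, then $x\succ_i y_m\succ_i y_{m'}\succ_i x$ would be an earlier cycle.
So, by induction, the rules are consistent and create no cycle of length three.
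The extended relation is therefore a linear order.
The set $\{i:x\succ_i y_n\}$ is a finite Boolean combination of coalitions, so it is a coalition.

If $i\in P_x$, induction on $n$ shows that (b) never applies and that $x\succ_i y_n$ for all~$n$.
If $i\in P_{y_n}$, then (a) does not apply at step $n$ and $i\notin S_n$, so $y_n\succ_i x$.
Thus the property is maintained.
\end{proof}

\begin{prop}\label{aleph1}
If $\kappa(\W)=\aleph_1=\aT$, then $\lambda(\W)=\aleph_1$.
\end{prop}

\begin{proof}
By Lemma~\ref{polish}(ii), each $\seqs{\alpha}{\omega_1}$ with $\alpha<\omega_1$ has a partition into at most $\aleph_1$ compact sets.
Take as alternatives the pairs $(\alpha,K)$, where $K$ is a piece of the $\alpha$th partition, and put
\[
P_{\alpha,K}=\{i:\alpha(i)=\alpha\text{ and }f_i\in K\}.
\]
These sets cover~$N$, and $P_{\alpha,K}$ is disjoint from~$L_\alpha$.
If they are pairwise separated, Lemma~\ref{insert} gives a profile with empty~$C^+$.
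So consider distinct pairs $(\alpha,K)$ and $(\alpha',K')$, with $\alpha\le\alpha'$.

\emph{Case}: $\alpha<\alpha'$.
The set $\{f(\alpha):f\in K'\}$ is finite by compactness.
Hence $\bigcup_{f\in K'}L_\alpha^{f(\alpha)}$ is a coalition.
It includes $P_{\alpha',K'}$ and is disjoint from $P_{\alpha,K}$.

\emph{Case}: $\alpha=\alpha'$.
The open sets $\{(f,g):f(\beta)\ne g(\beta)\}$, for $\beta<\alpha$, cover the compact set $K\times K'$.
So those with $\beta$ in some finite set $J$ already cover it.
The coalitions $L_\beta^{f(\beta)}$, for $\beta\in J$ and $f\in K\cup K'$, are finite in number and generate a finite algebra.
Let $i\in P_{\alpha,K}$ and $j\in P_{\alpha,K'}$.
Choose $\beta\in J$ with $f_i(\beta)\ne f_j(\beta)$, and let $\xi$ be the smaller of these two values.
Exactly one of $i$ and $j$ belongs to $L_\beta^\xi$, so they lie in different atoms of the algebra.
The union of the atoms that meet $P_{\alpha,K}$ is the required coalition.
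\end{proof}

\begin{remark}
Some natural classes of games have $\lambda(\W)=\kappa(\W)$,
so that the kappa criterion holds for linear orders on \emph{every} agenda.

One is the class of games with countably many players,
which includes the games with recursive coalitions in \citet[Example~5]{kumabe-m11}.
There, countably many of the coalitions in~\eqref{array} suffice.
So $\kappa(\W)$ is at most $\aleph_0$ or is $+\infty$, and Lemma~\ref{weak} and Proposition~\ref{lex} apply.

Another is the class where $\kappa$ is regular and $\B$ is closed under unions of fewer than $\kappa$ members.
For $\alpha,\delta<\kappa$, the set $E_{\alpha,\delta}=\bigcap_{\beta<\alpha}\bigcup_{\xi<\delta}L_\beta^\xi$ is then a coalition.
Let $i$ rank the pairs $(\alpha,\delta)$ with $i\in E_{\alpha,\delta}$ above the others.
Within each class, let her prefer larger~$\alpha$ and then smaller~$\delta$.
By regularity she has a best pair, and its first coordinate is $\alpha(i)$.  So $C^+$ is empty.
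\end{remark}

\subsection{Lower bounds for the linear threshold}\label{sec:lower}

\subsubsection{The game}

All our lower bounds come from one family of games.

\begin{example}\label{game}
Let $\kappa$ be an infinite cardinal.
Call the elements of $\kappa\times\kappa$ \emph{cells}, and call $\{\beta\}\times\kappa$ \emph{row~$\beta$}.
A player is a set $z$ of fewer than $\kappa$ cells.
The algebra $\B$ is generated by the sets $\{z:e\in z\}$, where $e$ is a cell.
The game $\W_\kappa$ has the winning sets
\[
W_\beta=\{z:\text{$z$ meets row $\beta$}\}\qquad(\beta<\kappa).
\]
No player meets every row, so the coalitions $L_\beta^\xi=\{z:(\beta,\xi)\in z\}$ satisfy~\eqref{array}.
On the other hand, fewer than $\kappa$ winning sets always have a common member.
Hence $\kappa(\W_\kappa)=\kappa$.
\end{example}

For the rest of Section~\ref{sec:lower}, let $\kappa$ be uncountable and put $\lambda=\lambda(\W_\kappa)$.
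By Lemma~\ref{weak} and Proposition~\ref{lex}, $\kappa\le\lambda\le\kappa^{<\kappa}$.
Fix an agenda $B$ of size $\lambda$ and a profile of linear orders for $B$ at which $C^+$ is empty.
Let $t(z)$ be the best alternative of player~$z$.  We use three properties of the profile.
\begin{itemize}
\item[(P1)] Each $x\in B$ has a row $\rho(x)$ such that no $z$ with $t(z)=x$ meets that row.
\item[(P2)] For all $x,y\in B$, there is a finite set $s(x,y)=s(y,x)$ of cells such that
the comparison of $x$ and $y$ by a player $z$ depends only on $z\cap s(x,y)$.
\item[(P3)] For players $z_n$ and $z$, write $z_n\to z$ if each cell of $z$ belongs to all but finitely many~$z_n$
and each other cell belongs to only finitely many~$z_n$.
If $z_n\to z$ and $t(z_n)=x$ for all~$n$, then $t(z)=x$.
\end{itemize}
Property (P1) says that $C^+$ is empty, and (P2) follows from measurability.
For (P3), let $y\ne x$.  Then $z$ agrees with $z_n$ on $s(x,y)$ for large~$n$, so $x\succ_z y$.

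\subsubsection{Bounds from trees}

Let $\mu<\kappa$ be an infinite cardinal.
A \textbf{tree} is a set $T\subseteq\seqs{<\mu}{\kappa}$ closed under initial segments.
A \textbf{branch} of $T$ is a sequence of length $\mu$ all of whose proper initial segments lie in~$T$.
Suppose that $\#T\le\kappa$, and fix an injection $j\colon T\to\kappa$.
By recursion on length, attach a player $z_u$ and a cell $e_u$ to each $u\in T$:
\[
z_u=\{e_v:v\subsetneq u\},\qquad e_u=\bigl(\rho(t(z_u)),\,j(u)\bigr).
\]
The cells $e_u$ are distinct.
For a branch~$f$, let $z_f=\{e_v:v\subsetneq f\}$.  This is a player since $\mu<\kappa$.
By (P1),
\begin{equation}\label{escape}
t(z_f)\ne t(z_u)\qquad\text{whenever $u\subsetneq f$}.
\end{equation}
For $x\in B$, let $K_x$ be the set of branches $f$ with $t(z_f)=x$.

\begin{lemma}\label{baire}
The space $\seqs{\omega}{\kappa}$ is $\lambda$-partitionable.
In particular, $\aT\le\lambda$ and $\kappa^{\aleph_0}\le\lambda\cdot\cont$.
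\end{lemma}

\begin{proof}
Take $\mu=\omega$ and $T=\seqs{<\omega}{\kappa}$.  We show that each $K_x$ is compact.
If $f_n\to f$ in $\seqs{\omega}{\kappa}$, then $z_{f_n}\to z_f$.  So $K_x$ is closed by (P3).

Suppose that $f_0,f_1,\ldots\in K_x$ agree below some $k$ and have distinct values at~$k$.
A member of $T$ of length at most $k$ is an initial segment of all the $f_n$ or of none.
A longer one is an initial segment of at most one~$f_n$.
Hence $z_{f_n}\to z_u$, where $u$ is the initial segment of $f_0$ of length $k+1$.
By (P3), $t(z_u)=x=t(z_{f_0})$, contrary to~\eqref{escape}.
So the initial segments of members of $K_x$ form a finitely branching tree, and $K_x$ is compact.

The two inequalities follow because $\seqs{\omega}{\omega}$ is closed in $\seqs{\omega}{\kappa}$,
and because a compact metrizable space has at most $\cont$ points.
\end{proof}

\begin{lemma}\label{branches}
Let $\mu<\kappa$ be regular and uncountable.
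Then a tree $T\subseteq\seqs{<\mu}{\kappa}$ with $\#T\le\kappa$ has at most $\lambda$ branches.
\end{lemma}

\begin{proof}
We claim that each $f\in K_x$ has a proper initial segment that no other member of $K_x$ extends.
Otherwise, we can choose $f_n\in K_x\setminus\{f\}$ such that the positions $\beta_n$
where $f_n$ first differs from $f$ are strictly increasing.
Their supremum $\beta$ is less than~$\mu$.
Let $u$ be the initial segment of $f$ of length~$\beta$.
The sets $z_{f_n}\cap z_f$ increase to~$z_u$, and the sets $z_{f_n}\setminus z_f$ are pairwise disjoint.
Hence $z_{f_n}\to z_u$.
By (P3), $t(z_u)=x=t(z_f)$, contrary to~\eqref{escape}.

The claim gives $\#K_x\le\#T\le\kappa$.  So there are at most $\lambda\cdot\kappa=\lambda$ branches.
\end{proof}

\begin{prop}\label{large}
If $\cont\le\lambda<\kappa^{+\omega}$, then $\lambda=\kappa^{<\kappa}$.
\end{prop}

\begin{proof}
Suppose not, and let $\mu<\kappa$ be the least cardinal with $\kappa^\mu>\lambda$.
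By Lemma~\ref{baire}, $\mu$ is uncountable.
The tree $\seqs{<\mu}{\kappa}$ has at most $\lambda$ members and more than $\lambda$ branches.
If $\mu$ were singular, each branch would be determined by $\cf\mu<\mu$ of its initial segments.
Hausdorff's formula would then give
$\kappa^\mu\le\lambda^{\cf\mu}=\lambda\cdot\kappa^{\cf\mu}=\lambda$.
So $\mu$ is regular.

Let $T\subseteq\seqs{<\mu}{\kappa}$ be a tree of least size $\sigma$ among those with more than $\lambda$ branches.
By Lemma~\ref{branches}, $\kappa<\sigma\le\lambda<\kappa^{+\omega}$.
So $\sigma$ is a successor cardinal greater than~$\mu$.
Enumerate $T$ in type $\sigma$, and close each proper initial part of the enumeration under initial segments.
This writes $T$ as an increasing union of $\sigma$ trees of size less than~$\sigma$.
Each of them has at most $\lambda$ branches.
Since $\sigma$ is regular and $\sigma>\mu$, every branch of $T$ is a branch of one of them.
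So $T$ has at most $\sigma\cdot\lambda=\lambda$ branches, a contradiction.
\end{proof}

\subsubsection{A bound from transitivity}

So far we have used only (P1) and (P3).
Below the continuum we use transitivity as well.
We piece together a player from three others, in such a way that she inherits one comparison from each
and the three comparisons form a cycle.

\begin{prop}\label{cycle}
If $\aleph_2\le\kappa<\cont$, then $\lambda>\kappa$.
\end{prop}

\begin{proof}
Suppose that $\lambda=\kappa$.
By Lemma~\ref{baire}, $\seqs{\omega}{\kappa}$ is $\kappa$-partitionable and $\aT\le\kappa$.

\medskip
\emph{Step}~1.  \emph{We attach increasing sequences of players to points of the Cantor space.}

By recursion on $\alpha<\omega_1$, we define a family $\C_\alpha$ of at most $\kappa$ pairwise disjoint
nonempty compact subsets of $\seqs{\omega}{2}$, and a cell $e(\alpha,K)$ for each $K\in\C_\alpha$.
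We call this cell a \emph{label of level~$\alpha$}.
All labels will be distinct.
To ensure this, fix pairwise disjoint uncountable sets $J_{\alpha,\eta}\subseteq\kappa$,
for $\alpha<\omega_1$ and $\eta<\kappa$.
The label of the $\eta$th member of $\C_\alpha$ will have its second coordinate in $J_{\alpha,\eta}$.

Once the levels below $\alpha\le\omega_1$ are defined, put
\[
Y_\alpha=\{r\in\seqs{\omega}{2}:r\in\textstyle\bigcup\C_\beta\text{ for all }\beta<\alpha\}.
\]
For $r\in Y_\alpha$ and $\beta<\alpha$, let $e_\beta(r)$ be the label of the member of $\C_\beta$ containing~$r$.  Put
\[
z_\alpha(r)=\{e_\beta(r):\beta<\alpha\},\qquad y_\alpha(r)=t(z_\alpha(r)).
\]
Since $\kappa\ge\aleph_2$, the set $z_\alpha(r)$ is a player even for $\alpha=\omega_1$.

At stage $\alpha<\omega_1$, use Lemma~\ref{refine} to partition $Y_\alpha$ into at most $\kappa$ compact sets,
each meeting only finitely many members of each earlier~$\C_\beta$.
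On such a set, every function $e_\beta$ with $\beta<\alpha$ is locally constant.
So $r_n\to r$ within the set implies $z_\alpha(r_n)\to z_\alpha(r)$,
and by (P3) the fibers of $y_\alpha$ on the set are closed.
Split each set into these fibers.
As $\#B=\kappa$, we obtain a partition $\D_\alpha$ of $Y_\alpha$ into at most $\kappa$ nonempty compact sets.
On each of them, $y_\alpha$ is constant and every $e_\beta$ with $\beta<\alpha$ is locally constant.

For each $D\in\D_\alpha$, choose a countable dense set $Q_D\subseteq D$.
The set $D\setminus Q_D$ is a $G_\delta$ subset of the Cantor space, so it is Polish and zero-dimensional.
Partition it into at most $\kappa$ nonempty compact sets by Lemma~\ref{polish}(i).
Let $\C_\alpha$ consist of all these sets, for all $D\in\D_\alpha$.  Thus
\begin{equation}\label{removed}
Y_{\alpha+1}=\bigcup\C_\alpha=Y_\alpha\setminus\bigcup_{D\in\D_\alpha}Q_D.
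\end{equation}

Let $K\in\C_\alpha$, and let $y$ be the constant value of $y_\alpha$ on~$K$.
For $\beta<\alpha$, the set $K$ meets finitely many members of~$\C_\beta$, and $y_\beta$ is constant on each of them.
So $y_\beta$ takes finitely many values on~$K$.  Hence the set
\[
\bigcup\{s(y_\beta(r),y_\gamma(r)):r\in K,\ \beta<\gamma\le\alpha\}
\]
is countable.
Choose $e(\alpha,K)$ outside this set, in row $\rho(y)$, and with its second coordinate in the prescribed set $J_{\alpha,\eta}$.
This completes the recursion.

\medskip
\emph{Step}~2.  \emph{We select three alternatives.}

By~\eqref{removed}, at most $\kappa$ points are removed at each stage, and $Y_\alpha=\bigcap_{\beta<\alpha}Y_\beta$ for limit $\alpha>0$.
Since $\kappa\cdot\aleph_1<\cont$, there is a point $r\in Y_{\omega_1}$.
Fix it, and write
\[
z=z_{\omega_1}(r),\qquad x=t(z),\qquad x_\alpha=y_\alpha(r)\quad(\alpha<\omega_1).
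\]
The label $e_\alpha(r)$ lies in row $\rho(x_\alpha)$.
So by (P1), the alternatives $x$ and $x_\alpha$ ($\alpha<\omega_1$) are all distinct.
The choice of labels also gives
\begin{equation}\label{fresh}
e_\xi(r)\notin s(x_\beta,x_\alpha)\qquad\text{whenever $\beta<\alpha\le\xi<\omega_1$}.
\end{equation}

Let $F_\alpha$ be the finite set of levels of the labels that belong to $s(x,x_\alpha)$.
By Fodor's lemma, there are a finite set $F$ and an uncountable set $A\subseteq\omega_1$
such that $F_\alpha\cap\alpha=F$ for all $\alpha\in A$.

Let $\alpha\in A$, and let $D$ be the member of $\D_\alpha$ containing~$r$.
The finitely many functions $e_\xi$ ($\xi\in F$) are locally constant on~$D$, and $Q_D$ is dense in~$D$.
So there is $q_\alpha\in Q_D$ with
\begin{equation}\label{rival}
y_\alpha(q_\alpha)=x_\alpha\qquad\text{and}\qquad e_\xi(q_\alpha)=e_\xi(r)\quad\text{for all $\xi\in F$}.
\end{equation}
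By~\eqref{removed}, $q_\alpha$ belongs to no member of any $\C_\xi$ with $\xi\ge\alpha$.
These members are closed, and only finitely many have their label in $s(x,x_\alpha)$.
Hence, in a fixed countable base of the Cantor space, there is a neighborhood $O_\alpha$ of $q_\alpha$ such that
\begin{equation}\label{avoid}
O_\alpha\cap K=\emptyset\qquad\text{whenever $\xi\ge\alpha$, $K\in\C_\xi$, and $e(\xi,K)\in s(x,x_\alpha)$}.
\end{equation}
Uncountably many $\alpha\in A$ have the same~$O_\alpha$.
We can therefore fix $\beta<\alpha$ in $A$ with
\[
O_\beta=O_\alpha\qquad\text{and}\qquad F_\beta\subseteq\alpha.
\]

\medskip
\emph{Step}~3.  \emph{We exhibit a player with a cyclic preference.}

Let
\[
w=\{e_\xi(q_\alpha):\xi<\alpha\}\cup\{e_\xi(r):\alpha\le\xi<\omega_1\}.
\]
This is a player, since $\#w=\aleph_1<\kappa$.
We compare $w$ with the players $z$, $z_\alpha(q_\alpha)$, and $z_\beta(r)$.
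All four consist of labels only, so other cells play no role.

First, $w$ and $z$ have the same label at every level in~$F$, by~\eqref{rival}, and at every level from $\alpha$ on.
These levels include~$F_\alpha$.
So $w$ and $z$ agree on $s(x,x_\alpha)$.
Since $t(z)=x$, we get $x\succ_w x_\alpha$.

Second, $w$ and $z_\alpha(q_\alpha)$ agree on $s(x_\beta,x_\alpha)$, by~\eqref{fresh}.
Since $t(z_\alpha(q_\alpha))=x_\alpha$ by~\eqref{rival}, we get $x_\alpha\succ_w x_\beta$.

Third, consider a label $e(\xi,K)\in s(x,x_\beta)$.
If $\xi<\beta$, then $\xi\in F$, and $w$ and $z_\beta(r)$ have the same label at level~$\xi$.
If $\xi\ge\beta$, then $e(\xi,K)\notin z_\beta(r)$.
In that case $\xi<\alpha$, because $F_\beta\subseteq\alpha$.
Also $q_\alpha\in O_\alpha=O_\beta$, so \eqref{avoid}, applied to~$\beta$, gives $q_\alpha\notin K$.
Hence $e(\xi,K)\notin w$ as well.
So $w$ and $z_\beta(r)$ agree on $s(x,x_\beta)$.
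Since $t(z_\beta(r))=x_\beta$, we get $x_\beta\succ_w x$.

Thus $x\succ_w x_\alpha\succ_w x_\beta\succ_w x$, which is impossible for a linear order.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{weak}, each of (i) and (ii) is equivalent to the following statement:
\begin{equation}\label{reduce}
\text{every game with $\kappa(\W)\le\theta$ satisfies $\lambda(\W)\le\theta$.}
\end{equation}

(iii)$\Rightarrow$\eqref{reduce}.
Let $\kappa=\kappa(\W)\le\theta$.
If $\kappa\le\aleph_0$, then $\lambda(\W)=\kappa$ by Lemma~\ref{weak} and Proposition~\ref{lex}.
Suppose that $\kappa$ is uncountable.
If $\theta^{<\theta}=\theta$, then Proposition~\ref{lex} gives
$\lambda(\W)\le\kappa^{<\kappa}\le\theta^{<\theta}=\theta$.
Otherwise $\kappa=\theta=\aleph_1=\aT$, and Proposition~\ref{aleph1} applies.

\eqref{reduce}$\Rightarrow$(iii).
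We may assume that $\theta$ is uncountable.
By~\eqref{reduce}, the game $\W_\theta$ of Example~\ref{game} has $\lambda(\W_\theta)=\theta$.
If $\theta\ge\cont$, then Proposition~\ref{large} gives $\theta^{<\theta}=\theta$.
If $\theta<\cont$, then Proposition~\ref{cycle} gives $\theta=\aleph_1$, and Lemma~\ref{baire} gives $\aT=\aleph_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cases}]
The assertions about countable, singular, and regular cardinals follow from the facts about $\theta^{<\theta}$ in Section~2.1.
For $\theta=\cont$, condition (iii) holds if $\cont=\aleph_1$ and fails if $\cont=\aleph_{\omega_1}$.
Both equalities are consistent with ZFC if ZFC is consistent \citep{jech03}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
The inequalities come from Lemma~\ref{weak} and Proposition~\ref{lex}.
We show that $\lambda=\lambda(\W_\kappa)$ equals $\kappa^{<\kappa}$ in the three cases.

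(a)~If $\kappa$ is regular, then $\kappa^{<\kappa}=\kappa$ and there is nothing to prove.
Otherwise, let $\mu=\cf\kappa<\kappa$.
The tree $\seqs{<\mu}{\kappa}$ has $\kappa$ members and $\kappa^\mu=2^\kappa=\kappa^{<\kappa}$ branches.
If $\mu$ is uncountable, apply Lemma~\ref{branches}.
If $\mu=\aleph_0$, apply Lemma~\ref{baire}, noting that $\cont<\kappa\le\lambda$.

(b)~We have $\lambda\ge\cont$.
This is clear if $\cont\le\kappa$, and it follows from Proposition~\ref{cycle} if $\cont=\kappa^+$.
Since $\lambda\le\kappa^{<\kappa}<\kappa^{+\omega}$, Proposition~\ref{large} applies.

(c)~Lemma~\ref{baire} gives $\lambda\ge\aT=\cont=\aleph_1^{<\aleph_1}$.

Under GCH, case (a) covers $\aleph_0$, case (c) covers $\aleph_1$, and case (b) covers all larger cardinals.
\end{proof}

\begin{remark}
Theorem~\ref{main} decides, for every agenda, whether the kappa criterion holds for weak and linear orders.
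Theorem~\ref{bound} finds the largest possible value of $\lambda(\W)$ only in the cases listed.
Some restriction is needed at $\kappa=\aleph_1$:
by Proposition~\ref{aleph1}, the bound $\kappa^{<\kappa}$ is not attained if $\aleph_1=\aT<\cont$.
We do not know whether ZFC proves that it is attained for every $\kappa\ge\aleph_2$.
\end{remark}

\appendix

\section{Appendix: Partitions into compact sets}

\subsection{Proof of Lemma~\ref{polish}}

(i)~Every zero-dimensional Polish space is homeomorphic to a closed subspace of the Baire space
\citep[Theorem~7.8]{kechris95}.

(ii)~Every countable sequence of countable ordinals is bounded in~$\omega_1$.
So $\seqs{\alpha}{\omega_1}$ is the disjoint union of the sets
\[
Z_\delta=\seqs{\alpha}{\delta}\setminus\bigcup_{\gamma<\delta}\seqs{\alpha}{\gamma}\qquad(\delta<\omega_1).
\]
Each $Z_\delta$ is a $G_\delta$ subset of the zero-dimensional Polish space $\seqs{\alpha}{\delta}$,
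so it is itself zero-dimensional and Polish.
By~(i), $\seqs{\alpha}{\omega_1}$ is a disjoint union of at most $\aleph_1\cdot\aT=\aT$ compact sets.

\subsection{Proof of Lemma~\ref{refine}}

If $\alpha=0$, then $Y$ is the Cantor space and one piece suffices.
Otherwise, give each $\C_\beta$ the discrete topology.
The product $\prod_{\beta<\alpha}\C_\beta$ is homeomorphic to a closed subspace of $\seqs{\omega}{\kappa}$.
So it has a partition into at most $\kappa$ compact sets~$H$.
Let $\varphi$ send each $r\in Y$ to the sequence of members of the $\C_\beta$ that contain~$r$.
We show that the nonempty sets $\varphi^{-1}(H)$ form the required partition.

The projection $H_\beta\subseteq\C_\beta$ of $H$ is finite for each~$\beta$.
Hence $Y_H=\bigcap_{\beta<\alpha}\bigcup H_\beta$ is a compact subset of~$Y$
that meets only finitely many members of each~$\C_\beta$.
Each $H_\beta$ divides $Y_H$ into finitely many disjoint closed sets, so $\varphi$ is continuous on~$Y_H$.
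Since $\varphi^{-1}(H)\subseteq Y_H$, the set $\varphi^{-1}(H)$ is closed in $Y_H$, and therefore compact.

\end{document}
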